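\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\inv{\operatorname{inv}}
\newcommand\maj{\operatorname{maj}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Wt{\operatorname{Wt}}
\newcommand\Des{\operatorname{Des}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\conv{\operatorname{conv}}
\newcommand\Perm{\operatorname{Perm}}
\newcommand\spec{\operatorname{sp}}
\newcommand\Symm{\mathfrak{S}}
\newcommand\LLL{{\mathcal L}}
\newcommand\AAA{{\mathcal A}}
\newcommand\OOO{{\mathcal O}}
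\newcommand\FQSym{{\mathcal{FQS}ym}}
\newcommand\PBT{{\mathcal{PBT}}}
\newcommand\xx{{\mathbf x}}
\newcommand\yy{{\mathbf y}}
\newcommand\FFF{{\mathbf F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\FF{{\mathbb F}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}

\title{Hecke fans, hook formulas and Dickson invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Coxeter group and every real $q>0$, the Hecke algebra deforms the Coxeter fan to a fan whose chambers have volumes $q^{\ell(w)}$. We show that the deformation fixes the Cambrian cones of a finite group, and that for $q\le1$ it preserves convexity of sets containing the base chamber. In type $A$ this unifies the ``inv'' and ``maj'' hook formulas for recursively labelled forests. For $q\le 1$ it expresses the inversion enumerator of any naturally labelled poset as the volume of a convex polytope. For a prime power $q$ it yields a single explicit basis, over the Dickson algebra, for the invariants of all standard parabolic subgroups of $GL_n(\FF_q)$, answering a question of Reiner and Stanton.
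\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set $\LLL(P)\subset\Symm_n$ of linear extensions of a poset $P$ on $\{1,\ldots,n\}$, counted by inversions. Put $h_i:=|P_{\ge i}|$. A \emph{forest} is a disjoint union of trees rooted at their minimal elements. It is \emph{recursively labelled} when each $P_{\ge i}$ is an interval of integers. Write $[m]_q:=1+q+\cdots+q^{m-1}$ and $[n]!_q:=[1]_q\cdots[n]_q$.

\begin{known}[Bj\"orner and Wachs {\cite[Thm.~1.1]{BW}}]
If $P$ is a recursively labelled forest, then
\begin{equation}\label{bw}
\sum_{w\in\LLL(P)}q^{\inv(w)}=q^{\inv(P)}\frac{[n]!_q}{\prod_i[h_i]_q},
\qquad\text{where }\inv(P):=\sum_i(i-\min P_{\ge i}).
\end{equation}
\end{known}

Hivert and Reiner lifted this to rational functions, using recursively defined weights $\wt(w)\in\QQ(x_1,x_2,\ldots)$ that originate in work of Reiner and Stanton \cite{RS}.

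\begin{known}[Hivert and Reiner {\cite[Thm.~1.1]{HR}}]
If $P$ is a recursively labelled forest, then
\begin{equation}\label{hr}
L(P):=\sum_{w\in\LLL(P)}\wt(w)=\prod_{i=1}^n\frac{x_i+x_{i+1}+\cdots+x_n}{\sum_{j\ge_Pi}x_j}.
\end{equation}
\end{known}

Bj\"orner and Wachs also have a hook formula for the major index, and that one has a geometric explanation. One counts lattice points in the cone of $P$-partitions, which is tiled by chambers of the braid arrangement \cite{BFLR,EC}. That theory applies to all posets, and it is multiplicative on disjoint unions, which the weights $\wt(w)$ are not \cite[\S9]{HR}.

Our goal is to construct the corresponding geometry for inversions. It exists for every Coxeter system $(W,S)$ with $S$ finite. Let $m_{rs}$ be the order of $rs$, and fix a real number $q>0$. A \emph{$q$-realization} consists of a finite-dimensional real vector space $E$, linearly independent forms $\alpha_s\in E^*$, and vectors $\rho_s\in E$, such that for $r\ne s$
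$$
\alpha_s(\rho_s)=1+q,\qquad a_{rs}:=-\alpha_r(\rho_s)\ge0,\qquad a_{rs}a_{sr}=4q\cos^2(\pi/m_{rs}),
$$
with $a_{rs}=a_{sr}=0$ when $m_{rs}=2$. The operators
$$
T_s(x):=x-\alpha_s(x)\rho_s
$$
satisfy $(T_s-1)(T_s+q)=0$ and the braid relations. Up to normalization, this is the reflection representation of the Hecke algebra \cite{CIK}. Let $T_w$ be the product along a reduced word for $w$, so that $|\det T_w|=q^{\ell(w)}$. For $K\subset W$ put
$$
C:=\{x\in E:\alpha_s(x)\ge0\text{ for all }s\},\qquad X_K:=\bigcup_{w\in K}T_wC.
$$
Call $K$ \emph{convex} if it contains all geodesics between its elements in the right Cayley graph. Cambrian classes, and the realizations adapted to a Coxeter element, are defined in Section~\ref{cambrian}.

\begin{theorem}\label{main}
In any $q$-realization of $(W,S)$, the following hold.
\begin{enumerate}
\item[(a)] The cones $T_wC$ are the chambers of a fan, the \emph{Hecke fan}, with the incidences of the Coxeter complex. It is complete when $W$ is finite.
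\item[(b)] If $q\le1$ and $K$ is a convex subset of $W$ containing the identity, then $X_K$ is convex.
\item[(c)] Let $W$ be finite, let the realization be adapted to a Coxeter element $c$, and let $K$ be a $c$-Cambrian class. Then $X_K$ is the Cambrian cone of $K$, for every $q$. Consequently, as rational functions of $\xi\in E^*$,
\begin{equation}\label{cambrian-hook}
\sum_{w\in K}\frac{q^{\ell(w)}}{\prod_{s}\xi(T_w\omega_s)}=\frac1{\prod_i\xi(\gamma_i)}.
\end{equation}
Here $(\omega_s)$ is the basis dual to $(\alpha_s)$, and the $\gamma_i$ span the rays of the Cambrian cone, scaled to have determinant $\pm1$. As $q\to\infty$, the chamber of the least element of $K$ exhausts the interior of this cone.
\end{enumerate}
\end{theorem}

Thus one family of fans joins the Coxeter fan ($q=1$) to the Cambrian fan ($q=\infty$). The consequences for $\Symm_n$ can be stated without Hecke algebras. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\RR^n$. For a subset $U\subset\{1,\ldots,n\}$, a permutation $w$, and $0\le k<n$, put
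$$
v_U:=\sum_{i\in U}q^{|\{j\notin U\,:\,j>i\}|}\,\varepsilon_i,\qquad v_k(w):=v_{\{w_{k+1},\ldots,w_n\}}.
$$
For an integer $q\ge 1$, let $\Pi_w$ be the set of lattice points $\sum_k\lambda_kv_k(w)$ having $0<\lambda_k\le1$ for $k$ in $\Des(w):=\{k:w_k>w_{k+1}\}$ and $0\le\lambda_k<1$ for all other $k$. For a forest $P$, let $\Des(P)$ be the set of elements that cover an element with a larger label. Write $\yy^a:=\prod_iy_i^{a_i}$ and $\yy_U:=\prod_{i\in U}y_i$.

\begin{theorem}\label{hook}
For each integer $q\ge1$ one has $|\Pi_w|=q^{\inv(w)}$, and every recursively labelled forest $P$ has
\begin{equation}\label{hook-eq}
\sum_{w\in\LLL(P)}\frac{\sum_{a\in\Pi_w}\yy^a}{\prod_{k=0}^{n-1}(1-\yy^{v_k(w)})}
=\frac{\prod_{i\in\Des(P)}\yy_{P_{\ge i}}}{\prod_{i=1}^n(1-\yy_{P_{\ge i}})}.
\end{equation}
\end{theorem}

The right side does not involve $q$. Section~\ref{specializing} explains how both hook formulas of Bj\"orner and Wachs for these forests follow. The next result concerns all \emph{naturally labelled} posets, those in which $i<_Pj$ implies $i<j$.

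\begin{theorem}\label{polytope}
Let $P$ be naturally labelled and $0<q\le1$. The convex polytope
$$
\OOO_q(P):=\conv\{v_U: U\text{ an order filter of }P\}
$$
has volume $\frac1{n!}\sum_{w\in\LLL(P)}q^{\inv(w)}$. Furthermore,
\begin{equation}\label{inequality}
\sum_{w\in\LLL(P)}q^{\inv(w)}\ \ge\ \frac{[n]!_q}{\prod_i[h_i]_q}.
\end{equation}
\end{theorem}

At $q=1$ these are Stanley's order polytope \cite{St} and the inequality \cite[Thm.~6.3]{BW}. A major index analogue of that inequality, due to Reiner, appears in \cite{CPP}. Our main algebraic application, Theorem~\ref{basis}, is stated in the next section.

\section{Invariant theory motivation}\label{motivation}

Let $q$ be a prime power, and let $G:=GL_n(\FF_q)$ act on $\FF_q[\xx]:=\FF_q[x_1,\ldots,x_n]$, with Dickson algebra $D:=\FF_q[\xx]^G$. Let $V_k$ be the span of $x_1,\ldots,x_k$. For $J\subset\{1,\ldots,n-1\}$, let $G_J$ be the parabolic subgroup stabilizing every $V_k$ with $k\notin J$. Then $B:=G_\emptyset$ is a Borel subgroup.

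Let $\spec_{q,t}$ denote the substitution $x_i\mapsto t^{q^{i-1}}-t^{q^i}$ in \eqref{hr}. Reiner and Stanton \cite{RS} showed that $\spec_{q,t}L(P)$ records the degrees of a $D$-basis of $\FF_q[\xx]^{G_J}$ when $P$ is the union of chains generated by the relations $k<_Pk+1$ for $k\in J$. They asked \cite[\S11]{RS} for an explicit basis in the case of $B$ that contains a basis for every $G_J$. Hivert and Reiner \cite[\S9]{HR} asked for a meaning of $\spec_{q,t}L(P)$ when $P$ is a binary tree.

Put $f_k(X):=\prod_{z\in V_k}(X-z)$ and $y_k:=f_{k-1}(x_k)^{q-1}$, so that $f_k=f_{k-1}^q-y_kf_{k-1}$. Iterating this relation over an interval $[l,r]$ gives
\begin{equation}\label{dickson}
f_r=\sum_{m=0}^{r-l+1}(-1)^md_m[l,r]\,f_{l-1}^{\,q^{r-l+1-m}},\qquad
d_m[l,r]:=\sum_{\substack{U\subset[l,r]\\|U|=m}}\ \prod_{i\in U}y_i^{\,q^{|[i,r]\setminus U|}}.
\end{equation}
The coefficients $d_m[l,r]$ are determined by $f_{l-1}$ and $f_r$, so they are fixed by the common stabilizer of $V_{l-1}$ and $V_r$. Abbreviate $d_m:=d_m[1,n]=\sum_{|U|=m}\yy^{v_U}$. The theorems of Dickson \cite{Di} and M\`ui \cite{Mui} state that
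$$
D=\FF_q[d_1,\ldots,d_n],\qquad \FF_q[\xx]^B=\FF_q[y_1,\ldots,y_n]
$$
are polynomial algebras. Thus the rays of the Hecke fan will be the exponents occurring in the Dickson invariants.

Given $a\in\NN^n$, cut $[1,n]$ into the maximal intervals $[l,r]$ on which $a$ weakly increases, and define
$$
b_a:=\prod_{[l,r]}\Big(d_{r-l+1}[l,r]^{a_l}\prod_{i=l+1}^rd_{r-i+1}[l,r]^{a_i-a_{i-1}}\Big).
$$

\begin{theorem}\label{basis}
\begin{enumerate}
\item[(a)] The $b_a$, for $w\in\Symm_n$ and $a\in\Pi_w$, form a $D$-basis of $\FF_q[\xx]^B$.
\item[(b)] For each $J$, those $b_a$ for which $k$ precedes $k+1$ in $w$ for all $k\in J$ form a $D$-basis of $\FF_q[\xx]^{G_J}$.
\item[(c)] Let $M(P)$ be the free summand of $\FF_q[\xx]^B$ spanned by the $b_a$ with $w\in\LLL(P)$. If $P$ is a recursively labelled forest, then
$$
\Hilb\big(M(P)/D_+M(P),t\big)=\spec_{q,t}L(P).
$$
\end{enumerate}
\end{theorem}

Bases for individual subgroups were known; see Campbell and Hughes \cite{CH} and Kechagias \cite{Ke}. Ours is a $q$-analogue of the descent basis of Garsia and Stanton \cite{GS}. The proof in Section~\ref{basis-section} follows their strategy, with the Hecke fan in place of the Coxeter fan.

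\section{Rank two}\label{rank-two}

Note first that
\begin{equation}\label{action}
\alpha_s\circ T_s=-q\alpha_s,\qquad \alpha_r\circ T_s=\alpha_r+a_{rs}\alpha_s,\qquad T_s^{-1}(x)=x-q^{-1}\alpha_s(x)\rho_s.
\end{equation}
Also, for $J\subset S$, a $q$-realization restricts to one of the parabolic subgroup $W_J$ on the same space $E$.

Fix $r\ne s$, and put $m:=m_{rs}$, $\theta:=\pi/m$ and $\nu:=\sqrt q$. Replacing $(\alpha_s,\rho_s)$ by $(\kappa\alpha_s,\rho_s/\kappa)$ with $\kappa>0$ changes neither $T_s$ nor $C$, so assume $a_{rs}=a_{sr}=2\nu\cos\theta$. Work in the plane $E/(\ker\alpha_r\cap\ker\alpha_s)$, with basis $\omega_r,\omega_s$ dual to $\alpha_r,\alpha_s$. Let $\langle k\rangle:=\sin k\theta/\sin\theta$, read as $k$ when $m=\infty$, and put
$$
p_k:=\langle k+1\rangle\omega_r-\nu\langle k\rangle\omega_s,\qquad
p'_k:=\langle k+1\rangle\omega_s-\nu\langle k\rangle\omega_r.
$$
One has $T_s\omega_r=\omega_r$ and $T_s\omega_s=-q\omega_s+2\nu\cos\theta\,\omega_r$, while $p_{k+1}=2\cos\theta\,p_k-p_{k-1}$. By induction, the $k$-fold product $T_sT_rT_s\cdots$ sends
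\begin{equation}\label{dihedral}
(\omega_s,\omega_r)\longmapsto
\begin{cases}(\nu^{k-1}p_{k-1},\ \nu^kp_k)&k\text{ even},\\ (\nu^kp_k,\ \nu^{k-1}p_{k-1})&k\text{ odd}.\end{cases}
\end{equation}
The same holds with $r,s$ exchanged and $p'$ in place of $p$.

This verifies the braid relation for $m<\infty$. Indeed $p_{m-1}=-\nu\omega_s$ and $p_m=-\omega_r$, so the two $m$-fold products agree on the plane. Since $(1+q)^2>4q\cos^2\theta$, the stable subspace $\RR\rho_r+\RR\rho_s$ is a complement to the fixed space $\ker\alpha_r\cap\ker\alpha_s$. Hence they agree on $E$.

\begin{lemma}\label{two}
\begin{enumerate}
\item[(a)] If $u\in W_{\{r,s\}}$ and $su>u$, then $\alpha_s\circ T_u=b\alpha_s+b'\alpha_r$ with $b,b'\ge0$. Which of $b,b'$ vanish depends only on $u$ and $m$.
\item[(b)] If $q\le1$ and $K$ is a finite convex subset of $W_{\{r,s\}}$ containing the identity, then $\bigcup_{u\in K}T_u\{\alpha_r,\alpha_s\ge0\}$ is convex.
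\end{enumerate}
\end{lemma}

\begin{proof}
In (a) one has $u=rsr\cdots$ of some length $k<m$. By \eqref{dihedral}, the coefficients are $\nu^k\langle k+1\rangle$ and $\nu^{k-1}\langle k\rangle$, in an order given by the parity of $k$.

In (b), if $K$ is the whole group then \eqref{dihedral} shows that the union is everything. Otherwise $K$ consists of the words $srs\cdots$ of length at most $k$ and $rsr\cdots$ of length at most $j$, where $k+j<m$. The union is then the sector swept out by $p'_j,\ldots,p'_0,p_0,\ldots,p_k$. The nonzero form $g:=\langle k+1\rangle\alpha_s+\nu\langle k\rangle\alpha_r$ has
$$
g(p_i)=\nu\langle k-i\rangle,\qquad g(p'_i)=\langle k+i+1\rangle+(1-q)\langle k\rangle\langle i\rangle .
$$
These are nonnegative for $0\le i\le k$ and $0\le i\le j$, respectively. So the sector lies in a half-plane, and is convex.
\end{proof}

\section{The Hecke fan}\label{fan-section}

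The next lemma adapts the classical proof that roots are positive or negative \cite[\S5.4]{Hu}. Similar positivity statements for deformed roots are familiar from braid group actions in the theory of quantum affine algebras; compare \cite{Ch}.

\begin{lemma}\label{signs}
Write $\alpha_s\circ T_w=\sum_rb_r\alpha_r$. All $b_r\ge0$ if $sw>w$, and all $b_r\le0$ if $sw<w$. In the second case $b_r\ne0$ for some $r$ with $wr<w$.
\end{lemma}

\begin{proof}
We prove the sign assertions together with the claim that $\{r:b_r\ne0\}$ is independent of $q$ and of the realization. If $sw<w$ then $\alpha_s\circ T_w=-q\,\alpha_s\circ T_{sw}$, so assume $sw>w$ and induct on $\ell(w)$. For $w\ne e$, choose $r$ with $rw<w$. Write $w=uw'$ with $u\in W_{\{r,s\}}$ and $w'$ shortest in $W_{\{r,s\}}w$. Then $T_w=T_uT_{w'}$, $u\ne e$ and $su>u$. Lemma~\ref{two}(a) gives
$$
\alpha_s\circ T_w=b\,(\alpha_s\circ T_{w'})+b'\,(\alpha_r\circ T_{w'}),
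$$
and the inductive hypothesis applies to both terms.

The last assertion can therefore be checked in the usual geometric realization with $q=1$, where $\sum b_r\alpha_r$ is the root $w^{-1}\alpha_s$. If $w\alpha_r$ were positive whenever $b_r\ne0$, then $\alpha_s=\sum b_r\,w\alpha_r$ would be negative.
\end{proof}

Define the \emph{half-open chambers}
$$
\sigma_w:=T_w\{x\in C:\alpha_r(x)>0\text{ whenever }wr<w\}.
$$
Lemma~\ref{signs} shows that
\begin{equation}\label{descent}
\text{for }x\in\sigma_w,\qquad \alpha_s(x)<0\iff sw<w.
\end{equation}

\begin{proposition}\label{fan}
The sets $\sigma_w$ are pairwise disjoint. Let $x,x'\in C$ and $I:=\{s:\alpha_s(x)=0\}$, and let $w^I$ be the shortest element of $wW_I$. Then $T_wx\in\sigma_{w^I}$, and
$$
T_wx=T_{w'}x'\iff x=x'\text{ and }wW_I=w'W_I.
$$
\end{proposition}

\begin{proof}
If $\sigma_w$ meets $\sigma_{w'}$, then $w,w'$ have the same left descents by \eqref{descent}. If there are none, then $w=w'=e$. Otherwise let $s$ be one. Every right descent of $sw$ is a right descent of $w$, so $T_s^{-1}\sigma_w\subset\sigma_{sw}$, and likewise for $w'$. By induction on length, $sw=sw'$.

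Each $T_u$ with $u\in W_I$ fixes $x$, so $T_wx=T_{w^I}x\in\sigma_{w^I}$. The last assertion follows from this and disjointness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Proposition~\ref{fan}, $T_wC\cap T_{w'}C$ is the image, under either operator, of the face of $C$ on which $\alpha_s$ vanishes for all letters $s$ of a reduced word for $w^{-1}w'$. These are the incidences of the Coxeter complex.

The chambers $T_wC$ and $T_{ws}C$ lie on opposite sides of their common facet, by \eqref{action}. If $W$ is finite, remove from $E$ the linear spans of the faces of codimension two. What remains is connected and dense, and $X_W$ meets it in a nonempty open and closed subset. Hence $X_W=E$.
\end{proof}

\section{Convexity}\label{convex-section}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Given $u,w\in K$, consider the elements of $K$ that are separated from $e$ only by walls separating $e$ from $u$ or from $w$. They form a finite convex set containing $e,u,w$. So assume that $K$ is finite. Then $X:=X_K$ is closed. Let $X^\circ$ be its interior, and let $Z$ be the union of the faces of codimension at least three of its chambers.

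First, $X$ is convex near each point of $X\setminus Z$. Write the point as $T_wx$ with $x\in C$ and $w=w^I$, as in Proposition~\ref{fan}, so $|I|\le2$. The set $K':=\{u\in W_I:wu\in K\}$ is nonempty and convex. It contains $e$, because $w$ lies on a geodesic from $e$ to each $wu$. Near our point, $X$ coincides with
$$
T_w\bigcup_{u\in K'}T_u\{\alpha_s\ge0\text{ for }s\in I\}.
$$
This is convex, trivially for $|I|\le1$ and by Lemma~\ref{two}(b) for $|I|=2$.

We conclude by a version of the Tietze--Nakajima argument. Since $K$ is connected in the Cayley graph, two points interior to its chambers are joined by a polygonal path $x_0,\ldots,x_N$ in $X^\circ$. After an arbitrarily small perturbation of the $x_i$, no triangle $x_0x_ix_{i+1}$ meets $Z$.

Suppose $[x_0,x_i]\subset X^\circ$, and move a point $z$ from $x_i$ to $x_{i+1}$. If $[x_0,z]$ ever leaves $X^\circ$, consider the first such $z$. This segment lies in $X\setminus Z$, and its endpoints lie in $X^\circ$. Let $z'$ be its first point on the boundary of $X$. In a neighborhood of $z'$ where $X$ is convex, $z'$ lies strictly between a point of $X^\circ$ and a point of $X$. Thus $z'\in X^\circ$, a contradiction.

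By induction $[x_0,x_N]\subset X$. The pairs $(x_0,x_N)$ so obtained are dense in $X\times X$, and $X$ is closed, so $X$ is convex.
\end{proof}

For the rest of this section $W$ is finite and $q>0$ is arbitrary. For $\eta\in E^*$, Proposition~\ref{fan} lets us define a continuous piecewise linear function on $E$ by
$$
\psi_\eta(T_wx):=\eta(x)\qquad(x\in C,\ w\in W).
$$

\begin{proposition}\label{support}
If all $\eta(\rho_s)\ge0$, then $\psi_\eta$ is convex, so that $\psi_\eta=\max_u\eta\circ T_u^{-1}$. If all $\eta(\rho_s)>0$, then $\psi_\eta$ agrees with $\eta\circ T_u^{-1}$ only on $T_uC$.
\end{proposition}

\begin{proof}
Let $ws>w$ and $x\in C$. At the point $T_{ws}x$, the difference $\psi_\eta-\eta\circ T_w^{-1}$ equals
$$
\eta(x)-\eta(T_sx)=\alpha_s(x)\,\eta(\rho_s)\ge0.
$$
So $\psi_\eta$ is convex across every facet. It is therefore convex on generic lines, and by continuity on all lines. The set where $\psi_\eta=\eta\circ T_u^{-1}$ is convex. If it were larger than $T_uC$, it would meet the interior of an adjacent chamber, which the same calculation forbids when all $\eta(\rho_s)>0$.
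\end{proof}

The Coxeter graph is a forest, so the matrix $(\alpha_r(\rho_s))$ is conjugate, by a positive diagonal matrix, to $(1-\sqrt q)^2\,\mathrm{Id}+\sqrt q\,(-2\cos(\pi/m_{rs}))$. This is positive definite. In particular the $\rho_s$ are linearly independent.

\begin{corollary}\label{minkowski}
The polytopes $\Perm(x):=\conv\{T_wx:w\in W\}$ satisfy $\Perm(x+x')=\Perm(x)+\Perm(x')$ for $x,x'\in C$.
\end{corollary}

\begin{proof}
The space $E^*$, with forms $\rho_s$ and vectors $\alpha_s/q$, is a $q^{-1}$-realization. By \eqref{action}, its operators are $\xi\mapsto\xi\circ T_u^{-1}$. Its Hecke fan is complete, so each $\xi\in E^*$ equals some $\eta\circ T_u^{-1}$ with all $\eta(\rho_s)\ge0$. For $x\in C$, Proposition~\ref{support} gives
$$
\xi(T_wx)\le\psi_\eta(T_wx)=\eta(x)=\xi(T_ux).
$$
Hence the maximum of $\xi$ on $\Perm(x)$ is $\eta(x)$, which is additive in $x$.
\end{proof}

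\section{Cambrian cones}\label{cambrian}

Let $W$ be finite, and let $E=\RR^S$ with coordinates $\alpha_s$. Fix a $1$-realization, with constants $A_{rs}$ in the role of $a_{rs}$; it gives the usual action of $W$ on $E$. Fix a total order on $S$, and let $c$ be the product of $S$ in that order. The $q$-realization \emph{adapted to $c$} has
$$
a_{rs}:=qA_{rs}\ \text{ if $s$ precedes $r$},\qquad a_{rs}:=A_{rs}\ \text{ if $r$ precedes $s$}.
$$
Denote its operators by $T^c_w$.

Let $s$ be the first element of $S$, and $J:=S\setminus\{s\}$. Then $scs$ corresponds to moving $s$ to the end, and $sc$ to deleting it. Write $w=w_Jw'$ with $w_J\in W_J$ and $w'$ shortest in $W_Jw$. Reading's projection \cite{Re} is given by $\pi^c(e):=e$ and
$$
\pi^c(w):=\begin{cases}s\cdot\pi^{scs}(sw)&\text{if }sw<w,\\ \pi^{sc}(w_J)&\text{if }sw>w.\end{cases}
$$
Its fibers are the \emph{$c$-Cambrian classes}, and $\pi^c(w)$ is the least element of the class of $w$ in the right weak order. For a class $K$, the \emph{Cambrian cone} $\bigcup_{w\in K}wC$ is a simplicial cone, by a theorem of Reading and Speyer \cite{RSp}.

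\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $\Delta$ be the operator multiplying the coordinate $\alpha_s$ by $q$. It preserves $C$ and its interior $C^\circ$. From \eqref{action} one reads off
\begin{equation}\label{rotate}
\Delta\,(T^c_s)^{-1}=s,\qquad \Delta\,T^c_r\,\Delta^{-1}=T^{scs}_r\quad\text{for all }r\in S.
\end{equation}
We claim that $\pi^c(w)=\pi^c(u)$ whenever some $x$ lies in both $T^c_wC^\circ$ and $uC^\circ$. Induct on $|S|$, and then on $\ell(w)$. By Lemma~\ref{signs}, there are two cases.

\smallskip\noindent
{\sf Case 1.} $\alpha_s(x)<0$, so that $sw<w$ and $su<u$.

By \eqref{rotate}, the point $sx$ lies in $T^{scs}_{sw}C^\circ$ and in $suC^\circ$. Hence $\pi^{scs}(sw)=\pi^{scs}(su)$.

\smallskip\noindent
{\sf Case 2.} $\alpha_s(x)>0$, so that $sw>w$ and $su>u$.

The projection $\RR^S\to\RR^J$ intertwines $T^c_r$ with $T^{sc}_r$ for $r\in J$. By Lemma~\ref{signs}, it sends $T^c_{w'}C^\circ$ into the open base chamber $C_J^\circ$ of $\RR^J$. The same is true for $q=1$. So the image of $x$ lies in $T^{sc}_{w_J}C_J^\circ$ and in $u_JC_J^\circ$, giving $\pi^{sc}(w_J)=\pi^{sc}(u_J)$.

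\smallskip
This proves the claim. Both fans are complete, so $X_K$ and the Cambrian cone contain the same generic points, and are equal. Integrating $e^{-\xi}$ over this cone, for $\xi$ positive on its rays, gives \eqref{cambrian-hook}.

Finally, let $x\in wC^\circ$ and $u=\pi^c(w)$. We show by the same induction that $x\in T^c_uC^\circ$ for all large $q$. In Case 1, $u=su'$ with $u'=\pi^{scs}(sw)$, and $su'>u'$ because $u'\le sw$ in weak order. So \eqref{rotate} reduces the assertion to the one for $sx$. In Case 2, $u\in W_J$, and by induction $\alpha_r((T^c_u)^{-1}x)>0$ for $r\in J$ and large $q$. The matrices $(T_r^c)^{-1}$ are polynomial in $q^{-1}$, and $\alpha_s\circ(T^c_r)^{-1}=\alpha_s+q^{-1}A_{sr}\alpha_r$ for $r\in J$. Therefore $\alpha_s((T^c_u)^{-1}x)$ tends to $\alpha_s(x)>0$, which completes the induction. Every interior point of the Cambrian cone is a convex combination of such points $x$, so it also lies in $T_u^cC$ for large $q$.
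\end{proof}

\section{The weight of a permutation, via sorting}\label{sorting-section}

Now take $W=\Symm_n$ and $E=\RR^n$, with
$$
\alpha_k(a):=a_{k+1}-a_k,\qquad \rho_k:=\varepsilon_{k+1}-q\varepsilon_k .
$$
Then $T_k$ replaces $(a_k,a_{k+1})$ by $((1-q)a_k+qa_{k+1},\,a_k)$; this is the Burau representation. Put $\omega_k:=\varepsilon_{k+1}+\cdots+\varepsilon_n$ for $0\le k<n$. Modulo $\omega_0$, the realization is adapted to $s_{n-1}\cdots s_1$, whose Cambrian classes are the sets $\LLL(P)$ for recursively labelled binary trees $P$. We treat this case directly, to keep track of boundary points.

The operator $T_j$ fixes $v_U$ if $U$ contains both or neither of $j,j+1$. It sends $v_U$ to $v_{s_jU}$ if $U$ contains $j+1$ but not $j$. When $s_jw>w$, the letter $j$ precedes $j+1$ in $w$, so these are the only possibilities for a suffix $U$ of $w$. By induction on length,
\begin{equation}\label{rays}
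T_w\omega_k=v_k(w).
\end{equation}
Thus $\sigma_w$ consists of the sums $a=\sum_k\lambda_kv_k(w)$ with $\lambda_0$ real, the other $\lambda_k\ge0$, and $\lambda_k>0$ for $k\in\Des(w)$. Here $\lambda_0=a_{w_1}=\min_ia_i$. Let $w(a)$ be the unique permutation with $a\in\sigma_{w(a)}$.

\begin{proposition}\label{sorting}
The word $w(a)$ is produced by repeating the following step. Record the position of the leftmost smallest entry, subtract this entry from all entries, divide the entries to its left by $q$, and delete it. The amounts subtracted are $\lambda_0,\lambda_1,\ldots$.
\end{proposition}

\begin{proof}
Let $w=w(a)$. If $w_j<w_1$, then $w$ has a descent $k<j$, and $v_k(w)$ has a positive entry in position $w_j$. Hence $a_{w_j}>\lambda_0$, and $w_1$ is the position of the leftmost smallest entry. For $U\not\ni w_1$, the division and deletion turn $v_U$ into the vector $v_U$ for the ground set with $w_1$ removed. So the new vector lies in the half-open chamber of $(w_2,\ldots,w_n)$, with coefficients $\lambda_1,\ldots,\lambda_{n-1}$.
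\end{proof}

For any poset $P$ on $\{1,\ldots,n\}$, put
$$
\AAA_q(P):=\{a\in\RR_{\ge0}^n:w(a)\in\LLL(P)\}.
$$
For $q=1$ the procedure is ordinary sorting, with ties broken by position. So $\AAA_1(P)$ is the cone of order-preserving $P$-partitions: one has $a_i\le a_j$ when $i<_Pj$, strictly if also $i>j$. Write $P\sqcup Q$ for the disjoint union in which the labels of $Q$ are increased by $|P|$.

\begin{proposition}\label{product}
One has $\AAA_q(P\sqcup Q)=\AAA_q(P)\times\AAA_q(Q)$ for all posets $P,Q$. If $P$ is a recursively labelled forest, then $\AAA_q(P)=\AAA_1(P)$.
\end{proposition}

\begin{proof}
Cut $a$ into a left block and a right block. One step of Proposition~\ref{sorting} acts on the block containing the chosen entry as a step of its own sorting. It acts on the other block by subtracting a constant and scaling by a positive number, which does not change the permutation of that block. By induction, the restriction of $w(a)$ to either block is the permutation of that block. This gives the first assertion.

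For the second, we may therefore assume that $P$ is a tree, with root $r$. It restricts to recursively labelled forests $P_1$ on $[1,r-1]$ and $P_2$ on $[r+1,n]$, with no relations between them. So $a\ge0$ lies in $\AAA_q(P)$ if and only if $a_r$ is its leftmost smallest entry and its two restrictions lie in $\AAA_q(P_1)$ and $\AAA_q(P_2)$. By induction, none of these conditions depends on $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hook}]
By \eqref{rays}, the $v_k(w)$ span a sublattice of $\ZZ^n$ of index $|\det T_w|=q^{\inv(w)}$, and $\Pi_w$ is a set of coset representatives. Moreover,
\begin{equation}\label{decomposition}
\sigma_w\cap\NN^n=\bigsqcup_{a\in\Pi_w}\Big(a+\sum_{k=0}^{n-1}\NN\,v_k(w)\Big).
\end{equation}
So for any poset $P$, the left side of \eqref{hook-eq} equals
$$
\Gamma_q(P):=\sum_{a\in\AAA_q(P)\cap\ZZ^n}\yy^a .
$$
For a recursively labelled forest this is $\Gamma_1(P)$, by Proposition~\ref{product}. A $P$-partition is uniquely a sum of indicator vectors of the sets $P_{\ge i}$, in which those with $i\in\Des(P)$ occur at least once. This gives the right side.
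\end{proof}

\begin{example}
The table gives the data for $\Symm_3$, including the basis of Theorem~\ref{basis}. The indices range over $1\le i,j\le q$ and $1\le m\le q^2$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
w&v_1(w)&v_2(w)&a\in\Pi_w&b_a\\\hline\hline
123&(0,1,1)&(0,0,1)&(0,0,0)&1\\\hline
132&(0,1,1)&(0,q,0)&(0,j,0)&(y_2+y_1^q)^j\\\hline
213&(q,0,1)&(0,0,1)&(j,0,1)&y_1^j(y_3+y_2^q)\\\hline
231&(q,0,1)&(q^2,0,0)&(m,0,0)&y_1^m\\\hline
312&(q,q,0)&(0,q,0)&(i,i+j-1,0)&(y_1y_2)^i(y_2+y_1^q)^{j-1}\\\hline
321&(q,q,0)&(q^2,0,0)&(i+m,i,0)&y_1^{i+m}y_2^i\\\hline
\end{array}
$$
The only ray that moves with $q$ is spanned by $(q,0,1)$. It lies between the chambers of $213$ and $231$, the two linear extensions of the tree $1>_P2<_P3$. After cancelling $1/(1-y_1y_2y_3)$, identity \eqref{hook-eq} for this tree reads
$$
\frac{(y_1+\cdots+y_1^q)\,y_3}{(1-y_1^qy_3)(1-y_3)}+\frac{y_1+\cdots+y_1^{q^2}}{(1-y_1^qy_3)(1-y_1^{q^2})}=\frac{y_1}{(1-y_1)(1-y_3)}.
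$$
\end{example}

\section{Specializing to the formulas of Bj\"orner and Wachs}\label{specializing}

The form $\delta(a):=\sum_iq^{i-1}a_i$ vanishes on every $\rho_k$, so it is invariant under all $T_w$. Hence
\begin{equation}\label{degree}
\delta(v_U)=q^{n-|U|}\,[\,|U|\,]_q .
\end{equation}
For an integer $q\ge1$, define
$$
\Wt(w;q,t):=\sum_{a\in\Pi_w}t^{\delta(a)}.
$$
This polynomial interpolates between the two statistics:
$$
\Wt(w;q,1)=q^{\inv(w)},\qquad \Wt(w;1,t)=t^{\sum_{k\in\Des(w)}(n-k)}.
$$
Set $y_i=t^{q^{i-1}}$ in \eqref{hook-eq}. By \eqref{degree}, all denominators on the left become equal. With $\mu_i:=\min P_{\ge i}$, one obtains
\begin{equation}\label{qt}
\sum_{w\in\LLL(P)}\Wt(w;q,t)=\prod_{i\in\Des(P)}t^{q^{\mu_i-1}[h_i]_q}\ \prod_{i=1}^n\frac{1-t^{q^{i-1}[n-i+1]_q}}{1-t^{q^{\mu_i-1}[h_i]_q}}.
\end{equation}
Letting $t\to1$ gives \eqref{bw} for all positive integers $q$, and hence as an identity in $q$. Setting $q=1$, and then reversing words and complementing labels, gives the major index formula \cite[Thm.~1.2]{BW} for the dual forest.

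The product in \eqref{hr} also appears. Put $x_i=z_{i-1}-z_i$ and $y_i=z_i/z_{i-1}$, so that $x_l+\cdots+x_r=z_{l-1}(1-y_l\cdots y_r)$. The subtrees of those elements of $\Des(P)$ that cover $j$ partition $[\mu_j,j-1]$. So the numerator on the right of \eqref{hook-eq} is $\prod_jz_{j-1}/z_{\mu_j-1}$, and
\begin{equation}\label{compare}
\Gamma_q(P)=\frac{z_0z_1\cdots z_{n-1}}{\prod_i\sum_{j\ge_Pi}x_j}=\frac{L(P)}{\prod_{i=1}^n(1-y_i\cdots y_n)}.
\end{equation}
Taking $z_i=t^{q^i}$ with $q\ge2$ gives
\begin{equation}\label{sp}
\spec_{q,t}L(P)=\sum_{w\in\LLL(P)}\Wt(w;q,t^{q-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{polytope}]
The set $\LLL(P)$ is convex and contains the identity. It therefore contains $w^I$ whenever it contains $w$. By Proposition~\ref{fan}, $\AAA_q(P)=X_{\LLL(P)}\cap\RR^n_{\ge0}$, and this cone is convex by Theorem~\ref{main}(b).

The form $\eta(a):=a_n$ has $\eta(\rho_k)\ge0$ and $\eta(\omega_k)=1$. So $\psi_\eta=\sum_k\lambda_k$ is a convex function, by Proposition~\ref{support}. Hence
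$$
\AAA_q(P)\cap\{\psi_\eta\le1\}=\bigcup_{w\in\LLL(P)}\conv\{0,v_0(w),\ldots,v_{n-1}(w)\}
$$
is convex. The order filters of $P$ are the suffixes of its linear extensions, so this set is $\OOO_q(P)$. The simplices have disjoint interiors and volumes $q^{\inv(w)}/n!$.

For \eqref{inequality}, integrate $e^{-\delta}$. By \eqref{degree}, the integral over $\AAA_q(P)$ is
$$
q^{-\binom n2}\,\frac{\sum_{w\in\LLL(P)}q^{\inv(w)}}{[n]!_q}.
$$
Being convex, $\AAA_q(P)$ contains the cone spanned by the $n$ vectors $v_{P_{\ge i}}$. Since $P$ is naturally labelled, their matrix is triangular, with diagonal entries $q^{n-i+1-h_i}$. The integral over this smaller cone is
$$
\prod_i\frac{q^{n-i+1-h_i}}{q^{n-h_i}[h_i]_q}=\frac{q^{-\binom n2}}{\prod_i[h_i]_q}.
$$
Comparing the two integrals gives \eqref{inequality}.
\end{proof}

The hypothesis $q\le1$ is needed here and in Theorem~\ref{main}(b). For the poset on $\{1,2,3\}$ whose only relation is $1<_P3$, inequality \eqref{inequality} reads $1+2q\ge1+q+q^2$.

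\begin{corollary}
Given a naturally labelled poset $P$ and a rational $q\in(0,1]$, the sum $\sum_{w\in\LLL(P)}q^{\inv(w)}$ has a fully polynomial randomized approximation scheme.
\end{corollary}

\begin{proof}
Dyer, Frieze and Kannan \cite{DFK} give such a scheme for the volume of a convex body, specified by a membership oracle together with an inscribed and a circumscribed ball. Proposition~\ref{sorting} decides membership in $\OOO_q(P)$ in polynomial time. Also, $\OOO_q(P)$ contains the simplex $0\le a_1\le\cdots\le a_n\le1$ and lies in the unit cube.
\end{proof}

\section{Proof of Theorem~\ref{basis}}\label{basis-section}

Let $q$ be a prime power. The form $\eta(a):=\sum_i(q+1)^ia_i$ is positive on every $\rho_k$. Put $\psi:=\psi_\eta$. For $a,a'\in\NN^n$, say that $\yy^{a'}$ is \emph{lower} than $\yy^a$ if
$$
\psi(a')<\psi(a),\qquad\text{or}\qquad \psi(a')=\psi(a)\ \text{ and }\ \inv w(a')>\inv w(a).
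$$
We use the following consequence of Proposition~\ref{support}.
\begin{enumerate}
\item[$(*)$] If $a=\sum_j\kappa_ja^{(j)}$ with all $\kappa_j>0$, then $\psi(a)\le\sum_j\kappa_j\psi(a^{(j)})$. When equality holds, every $a^{(j)}$ lies in $T_{w(a)}C$.
\end{enumerate}

\begin{lemma}\label{multiply}
Let $a\in\sigma_w\cap\NN^n$ and $0\le k<n$. If $g$ equals $\yy^a$ plus lower terms, then $d_{n-k}\,g$ equals $\yy^{a+v_k(w)}$ plus lower terms.
\end{lemma}

\begin{proof}
For every $a'$, adding $v_k(w(a'))$ to $a'$ increases $\psi$ by the same amount $\eta(\omega_k)$ and leaves $w(a')$ unchanged. It therefore suffices to treat $g=\yy^a$.

The exponents in $d_{n-k}\yy^a$ are the $a+v_U$ with $|U|=n-k$, and $\psi(v_U)=\eta(\omega_k)$ by \eqref{rays}. So $(*)$ gives $\psi(a+v_U)\le\psi(a+v_k(w))$. Suppose that equality holds, and let $u:=w(a+v_U)$. Then $a$ and $v_U$ both lie in $T_uC$. By Proposition~\ref{fan}, $v_U=v_k(u)$, and $w$ is the shortest element of a coset $uW_I$. Thus either $u=w$ and $v_U=v_k(w)$, or $\inv(u)>\inv(w)$.
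\end{proof}

\begin{lemma}\label{leading}
For each $a\in\NN^n$, the polynomial $b_a$ equals $\yy^a$ plus lower terms.
\end{lemma}

\begin{proof}
In the lexicographic order with $y_n>\cdots>y_1$, the leading term of $d_{r-i+1}[l,r]$ is $y_i\cdots y_r$. Hence $\yy^a$ has coefficient $1$ in $b_a$.

Let $J:=\{k:a_k\le a_{k+1}\}$. The vector $\varepsilon_i+\cdots+\varepsilon_r$ lies in the base chamber for $W_J$. By \eqref{rays} applied to $[l,r]$, the exponents in $d_{r-i+1}[l,r]$ are its images under the $T_u$ with $u\in W_J$. Corollary~\ref{minkowski} for $W_J$ now shows that each exponent $a'$ in $b_a$ is a convex combination of the points $T_ua$, $u\in W_J$.

Write $a=T_wx$ with $w=w(a)$ and $x\in C$, and let $I:=\{k:\alpha_k(x)=0\}$. Then $w$ has no right descents in $I$, and by \eqref{descent} no left descents in $J$. So $w$ is the unique shortest element of $W_JwW_I$, and $T_ua=T_{uw}x$ for $u\in W_J$. All these points have the same value of $\psi$, whence $\psi(a')\le\psi(a)$.

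Suppose that equality holds, and let $w':=w(a')$. By $(*)$, each $T_{uw}x$ that occurs in the convex combination lies in $T_{w'}C$. By Proposition~\ref{fan}, it equals $T_{w'}x$, and $w'\in uwW_I$. Hence $a'=T_{w'}x$ with $w'\in W_JwW_I$. Either $w'=w$ and $a'=a$, or $\inv(w')>\inv(w)$.
\end{proof}

By the two lemmas, for $a\in\Pi_w$ and $m_0,\ldots,m_{n-1}\in\NN$ one has
\begin{equation}\label{triangular}
b_a\prod_{k=0}^{n-1}d_{n-k}^{\,m_k}=\yy^{a+\sum_km_kv_k(w)}+\text{lower terms}.
\end{equation}
The $\sigma_w$ partition $\RR^n$, so by \eqref{decomposition} every monomial occurs exactly once as the first term on the right. The left sides are homogeneous in $\xx$, and each degree contains finitely many monomials. By unitriangularity, the left sides form an $\FF_q$-basis of $\FF_q[y_1,\ldots,y_n]$. This proves (a).

For (b), let $M$ be the $D$-span of the indicated $b_a$. By \eqref{descent}, each such $a$ has $a_k\le a_{k+1}$ for all $k\in J$. So each interval $[l,r]$ in the definition of $b_a$ has $l-1,r\notin J$, and $b_a$ is $G_J$-invariant by the remark following \eqref{dickson}. The rank of $M$ is the sum of $q^{\inv(w)}$ over the shortest representatives of the cosets $W_Jw$. By the Bruhat decomposition this is $[G:G_J]$, which by Galois theory is the rank of $\FF_q[\xx]^{G_J}$ over $D$. Thus $\FF_q[\xx]^{G_J}/M$ is a torsion submodule of the free module $\FF_q[\xx]^B/M$, so it vanishes.

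Finally, $y_i$ has degree $q^{i-1}(q-1)$ in $\xx$, so $b_a$ has degree $(q-1)\delta(a)$. Hence (c) is \eqref{sp}. \qed

\section{Algebra morphisms}\label{algebra-section}

The Malvenuto--Reutenauer algebra $\FQSym$ has a basis $\FFF_w$ indexed by all permutations. The elements $\FFF_P:=\sum_{w\in\LLL(P)}\FFF_w$ satisfy $\FFF_P\FFF_Q=\FFF_{P\sqcup Q}$, and those for recursively labelled forests span the Loday--Ronco algebra $\PBT$. Let $\QQ(\mathbf z)\#\NN$ be the skew polynomial ring in a variable $u$ over $\QQ(z_0,z_1,\ldots)$, with $uz_i=z_{i+1}u$. As in Section~\ref{specializing}, put $x_i=z_{i-1}-z_i$ and $y_i=z_i/z_{i-1}$.

Hivert and Reiner \cite[\S9]{HR} consider two linear maps out of $\FQSym$. The map $\phi_{\maj}$ comes from $P$-partitions and is multiplicative. The map
$$
\phi_{\inv}(\FFF_w):=\frac{\wt(w)}{\prod_i(x_i+\cdots+x_n)}\,u^n
$$
is multiplicative on $\PBT$, but not on $\FQSym$. The Hecke fan relates them.

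\begin{proposition}
For each integer $q\ge1$ there is an algebra morphism $\phi_q:\FQSym\to\QQ(\mathbf z)\#\NN$ with $\phi_q(\FFF_P)=\Gamma_q(P)\,u^{|P|}$ for all posets $P$. The map $\phi_1$ is the order-preserving version of $\phi_{\maj}$. On $\PBT$, every $\phi_q$ equals $\phi_{\inv}$ followed by the automorphism $u\mapsto z_0u$.
\end{proposition}

\begin{proof}
The map is well defined because $\Gamma_q(P)$ is a sum over $\LLL(P)$ of terms depending only on $w$. It is multiplicative by Proposition~\ref{product}. Since $(z_0u)^n=z_0\cdots z_{n-1}u^n$, the last assertion is \eqref{compare}.
\end{proof}

\begin{remark}
By \eqref{triangular} and Proposition~\ref{product}, for a recursively labelled forest $P$ the module $M(P)$ has an $\FF_q$-basis whose leading exponents are exactly the $P$-partitions. For an arbitrary poset they are the lattice points of $\AAA_q(P)$.
\end{remark}

\begin{remark}
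Theorem~\ref{basis}(c) interprets $\spec_{q,t}L(P)$ through a summand of $\FF_q[\xx]^B$. In general one cannot ask this summand to be an intertwiner space $\Hom_{\FF_qG}(V,\FF_q[\xx])$, as in the cases treated in \cite{RS}. For $q=2$ and the chain $1<_P3<_P2$, the series is $t^2+t^4$. Comparing ranks would force $\dim V=2$. But the simple group $GL_3(\FF_2)$ acts trivially on any two-dimensional $V$, which gives the series $2$. We do not address whether the $M(P)$ are related to the towers of algebras proposed in \cite[\S5.2]{HNT}.
\end{remark}

\end{document}
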